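\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\sa}{sa}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{\bfseries Polynomial-Time Algorithms for\\ Schramm's Convex Packing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of representing a planar triangulation by touching convex sets of prescribed shapes. Every vertex comes with a convex prototype, which may be translated and scaled. The copies must have disjoint interiors and must touch along the edges of the graph. Schramm proved in 1990, using Brouwer's theorem, that such packings exist. Efficient algorithms are known for discs and for squares, but even for copies of a single triangle both polynomial-time computability and uniqueness have been posed as open problems.

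We resolve both problems for arbitrary convex polygons, which may differ from vertex to vertex. Inside a given triangle the packing is unique, and it can be computed exactly in polynomial time. For general convex prototypes we prove uniqueness and give a fully polynomial-time approximation scheme: it outputs a representation with exactly the required contacts, in which every body is within a factor of $1+\varepsilon$ of its prescribed shape. The method has parallels with algorithms for fair rent division. We put prices on the faces of the triangulation, impose no-envy inequalities, and show that the packing minimizes a convex quadratic potential. This also yields a new existence proof, based on linear-programming duality and Minkowski's inequality.
\end{abstract}

\section{Introduction}
\label{section:intro}

A contact representation of a graph assigns to the vertices geometric objects with disjoint interiors, so that two objects touch exactly when their vertices are adjacent. Such representations link graph theory with convex geometry and conformal mapping; see \cite{Lovasz}. The classical example is Koebe's theorem \cite{Koebe}, which represents every planar graph by discs.

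Schramm \cite{SchrammThesis} showed that discs are not special. His \emph{Convex Packing Theorem} allows each inner vertex $v$ of a triangulation to have its own convex prototype $K_v$. It provides translated and scaled copies of the prototypes that have disjoint interiors and touch along all edges. If the prototypes have sharp corners, then some copies may shrink to points. The theorem is the source of several results in graph drawing. For instance, every 4-connected triangulation has a representation by homothetic triangles \cite{GLP12}, and every inner triangulation of a 5-cycle has one by homothetic regular pentagons \cite{FSSpentagon}.

Schramm's proof uses Brouwer's fixed-point theorem and gives no efficient algorithm. Two shapes are well understood through convex optimization. Disc packings obey a variational principle \cite{CdV} and can be approximated in polynomial time \cite{Mohar,DLQ}. Square tilings are the solutions of an extremal-length problem, which is a quadratic program \cite{SchrammSquares,Lovasz}. For triangles, pentagons and equiangular polygons there is an iterative procedure, due to Felsner \cite{Felsner09} and to Felsner, Schrezenmaier and Steiner \cite{FSSpentagon,FSSequi}. It works well in experiments, but it is not known to terminate. Gon\c{c}alves, L\'ev\^eque and Pinlou \cite[Section~1]{GLP19} list as open problems both a polynomial-time algorithm for homothetic triangles and the uniqueness of that representation. We solve these two problems for all convex polygons. \\

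\noindent
{\bf Our Results and Techniques.}
The three outer vertices of the triangulation are represented by the sides of a given triangle. Every planar graph is induced by some of the inner vertices of a triangulation, so the algorithms apply to all planar graphs.

\begin{itemize}
\item If the prototypes are convex polygons, then there is exactly one packing, and we compute it exactly in polynomial time (Theorem~\ref{theorem:exact}). The polygons are part of the input. There is no restriction on the number or the directions of their sides.

\item For arbitrary convex prototypes we give a fully polynomial-time approximation scheme (FPTAS); see Theorem~\ref{theorem:fptas}. The contacts in its output are exact, and the error in each body is small relative to the size of that body. This matters because bodies in a packing can be exponentially small.

\item We prove that the packing exists and is unique for arbitrary convex bodies, with no assumption of smoothness or strict convexity (Theorem~\ref{theorem:unique}). Existence is Schramm's theorem for a triangular container. Our proof is independent of his, and it includes a proof of Koebe's theorem.

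\item As special cases, we answer the two questions on homothetic triangles (Theorem~\ref{theorem:triangles}), and we obtain uniqueness and a polynomial-time algorithm for pentagons and equiangular polygons (Theorem~\ref{theorem:equiangular}).
\end{itemize}

Our approach has parallels with the work of Arunachaleswaran, Barman and Rathi \cite{ABR} on fair rent division, another problem whose solutions are guaranteed by a fixed-point theorem. They work with prices that satisfy no-envy inequalities. They combine a potential with a perturbation lemma, which goes back to Alkan, Demange and Gale \cite{ADG} and is proved by duality on the graph of first choices, to show that the prices can be improved until a solution is reached. Finally, they round the \emph{slopes} of the input and solve the rounded instance exactly, which gives a multiplicative guarantee at every scale.

To see the prices in a packing, look at a disc packing in general position. Each gap between three discs has one horizontal tangent line; call its height the \emph{price} of the gap. The top of a disc lies on the most expensive of the gaps around it, and the bottom lies on the cheapest. So the tops and bottoms behave like agents, the gaps behave like rooms, and every agent has its first choice. There is one such market for every slope, and the prototypes tie the markets together. For polygons, finitely many slopes suffice, and the no-envy inequalities are linear.

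The potential in \cite{ABR} is built from the weight of a matching. Here we need a different one. The prices of a face define a family of lines, and the area enveloped by these lines is a convex quadratic function of the prices. Our potential is the sum of these areas and the areas of the bodies. A covering argument shows that it is never smaller than the area of the container, and that equality forces a packing. The main step is a perturbation lemma, which says that any larger value can be decreased. If it could not, duality would give a fractional assignment supported on first choices, and we show that such an assignment violates Minkowski's inequality. Because the potential is convex, one quadratic program carries out the whole descent. Rounding the slopes of general prototypes then gives the FPTAS. \\

\noindent
{\bf Further Related Work.}
The closest precursor of our potential is Schramm's treatment of square tilings \cite{SchrammSquares}, which minimizes the total area of the squares and compares it with the area of the container. A square tiling has no gaps, and our prices supply the convex term that accounts for them. Minimizing a potential over no-envy inequalities, without prescribing an assignment, is familiar from the assignment game \cite{ShapleyShubik}. The envelopes that we use are discrete projective hedgehogs \cite{LLR}, and Lemma~\ref{lemma:squares} is a discrete form of the index formula for hedgehogs \cite{MM}.

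Schramm \cite{SchrammUnique} proved uniqueness by topological methods, under hypotheses that cover smooth, strictly convex prototypes. Schrezenmaier \cite{Schrezenmaier} reproved existence for homothetic triangles by a continuous deformation; his thesis \cite{SchrezenmaierThesis} treats the area at length. Approximating smooth prototypes by polygons was proposed in \cite{FSSequi}, where the polygonal instance is then passed to the iterative procedure.

We do not decide whether that procedure terminates. We also do not treat the full generality of Schramm's existence theorem, which allows any Jordan curve as the container and segments as prototypes.

\section{Notation and Preliminaries}
\label{section:notation}

\noindent
{\bf Problem Instance.}
An instance is a tuple $\langle G,\Delta,\{K_v\}_{v\in V}\rangle$. Here $G$ is a simple plane triangulation with a set $O$ of three outer vertices, a set $V$ of $n\ge1$ inner vertices, and a set $F$ of inner faces. We write $v\in f$ if $v$ is a vertex of the face $f$. The \emph{container} $\Delta$ is a triangle with sides $S_o$, $o\in O$. Each \emph{prototype} $K_v\subset\R^2$ is compact and convex and has area $a_v>0$. The instance is \emph{polygonal} if all prototypes are polygons.

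Let $\nu_o$ be the inward normal of $S_o$, scaled to the length of $S_o$. Write $\Delta=\{y:\ip{y}{\nu_o}\ge c_o\text{ for all }o\}$, and let $H_o:=\{y:\ip{y}{\nu_o}\le c_o\}$ be the half-plane beyond $S_o$. Then
\begin{equation}\label{eq:triangle}
\sum_{o}\nu_o=0\qquad\text{and}\qquad \sum_o c_o=-2\area(\Delta).
\end{equation}
In particular, the three half-planes have no common point.

A \emph{homothet} of $K$ is a set $z+rK$ with $r\ge0$. It is \emph{proper} if $r>0$. The support function of $K$ is $h_K(d):=\max_{y\in K}\ip{y}{d}$, and $\B$ is the unit disc. \\

\noindent
{\bf Contact Systems and Packings.}
A \emph{contact system} consists of homothets $P_v\subseteq\Delta$ of the prototypes, with pairwise disjoint interiors, such that $P_u\cap P_v\neq\emptyset$ for every edge $uv$. Here $P_o:=S_o$ for $o\in O$. We call all these sets \emph{bodies}, and we count the three sides as proper bodies. A \emph{contact representation} is a contact system in which all bodies are proper and only adjacent bodies meet. The \emph{multiplicity} of a contact system is the largest number of proper bodies through one point.

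Let $P_1,P_2,P_3$ be closed convex sets that intersect pairwise, and pick $p_{ij}=p_{ji}\in P_i\cap P_j$. Their \emph{gap} (the hollow of \cite{LehelToth}) is
\[
\Gamma(P_1,P_2,P_3):=\conv\{p_{12},p_{13},p_{23}\}\setminus(P_1\cup P_2\cup P_3).
\]
The boundary of the triangle lies in $P_1\cup P_2\cup P_3$, and it stays there as $p_{ij}$ moves in $P_i\cap P_j$. Hence the gap is open and does not depend on the chosen points. We write $\Gamma_f$ for the gap of the three bodies of a face $f$.

\begin{definition}[Packing]
A contact system is a \emph{packing} if the interiors of the bodies $P_v$, $v\in V$, and the gaps $\Gamma_f$, $f\in F$, are all pairwise disjoint.
\end{definition}

Thus a packing is a contact system that respects the faces of $G$. Lemma~\ref{lemma:mult} below shows that this is automatic in the usual settings. \\

\noindent
{\bf Approximate Solutions.}
A general prototype is given by a rational invertible matrix $M_v$ with $\B\subseteq M_v^{-1}K_v\subseteq5\B$, and by an oracle that evaluates $h_{K_v}$ to any requested precision. (After a translation, both can be obtained in polynomial time from a separation oracle for a well-bounded body \cite[Chapter~4]{GLS}.)

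\begin{definition}[Approximate Representation]
An \emph{$\varepsilon$-approximate representation} consists of convex polygons $P_v\subseteq\Delta$, points $z_v$, and numbers $r_v>0$, for $v\in V$, such that
\[
z_v+r_vK_v\ \subseteq\ P_v\ \subseteq\ z_v+(1+\varepsilon)r_vK_v .
\]
The polygons must have disjoint interiors, and two of the sets $P_v$ and $S_o$ must meet if and only if their vertices are adjacent.
\end{definition}

\subsection{Degenerate Contact Systems}

The first lemma is a standard observation; see, e.g., \cite{FSSpentagon}.

\begin{lemma}\label{lemma:points}
In a contact system, a body that is a point lies in at least three proper bodies, and in at least four if $G$ is 4-connected. These bodies can be chosen knowing only $G$ and the set of vertices whose bodies are points.
\end{lemma}
\begin{proof}
Let $U$ be a component of the subgraph induced by the vertices whose bodies are points. All bodies of $U$ are the same point, and this point lies in the proper body of every neighbor of $U$. The three sides have no common point, so some outer vertex is not a neighbor of $U$. The neighbors of $U$ therefore separate $G$. Since $G$ is 3-connected, the claim follows.
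\end{proof}

The proof uses only that adjacent bodies meet, and it remains valid with $H_o$ in place of $S_o$. The next lemma is proved in Appendix~\ref{appendix:mult}.

\begin{restatable}{lemma}{LemmaMult}\label{lemma:mult}
If all bodies of a contact system are proper and its multiplicity is at most three, then it is both a packing and a contact representation.
\end{restatable}

\subsection{Mixed Areas}

Let $J$ be the counterclockwise rotation by $\pi/2$, and let $W$ be a finite multiset of vectors with sum zero. Arranging the vectors $Jw$, $w\in W$, in counterclockwise angular order gives the boundary of a convex polygon $\Pi(W)$, which may be a segment or a point. The mixed area of $\Pi(W)$ and a compact convex set $K$ satisfies
\begin{equation}\label{eq:mixed}
2\mix(\Pi(W),K)=\sum_{w\in W}h_K(w).
\end{equation}
Mixed area is translation invariant, monotone, and positively homogeneous in each argument, and $\mix(K,K)=\area(K)$. \emph{Minkowski's inequality} states that $\mix(L,K)^2\ge\area(L)\area(K)$. See \cite{Schneider} for these facts.

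A closed polygonal curve with edge vectors $e_1,\dots,e_m$ has \emph{signed area} $\sa=\frac12\sum_{i<j}\det(e_i,e_j)$. This is the integral of its winding number. The following fact is known \cite{BBMP}, and we include a short proof.

\begin{lemma}\label{lemma:rearrange}
A closed curve whose edge vectors are the $Jw$, $w\in W$, in any order has signed area at most $\area(\Pi(W))$.
\end{lemma}
\begin{proof}
Discard zero vectors and take an order $e_1,\dots,e_m$ of maximum signed area. Moving $e_1$ to just after $e_j$ changes the signed area by $-\det(e_1,e_2+\dots+e_j)$. So all vertices lie weakly to the left of the first edge, and by cyclic symmetry of every edge. If the convex hull $R$ of the curve has no interior, then the signed area is zero. Otherwise the curve runs counterclockwise along $\partial R$, say $k\ge1$ times. Then $\Pi(W)$ is a translate of $kR$, and the signed area is $k\area(R)\le\area(kR)$.
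\end{proof}

\section{Main Results}
\label{section:results}

Coordinates in the input are rational unless stated otherwise. \\

\noindent
{\bf Exact Algorithm for Polygonal Instances:}

\begin{restatable}{theorem}{TheoremExact}\label{theorem:exact}
Every polygonal instance has exactly one packing. Algorithm~\ref{algorithm:pack} computes it exactly, in time polynomial in the input size.
\end{restatable}

By Lemma~\ref{lemma:mult}, if the instance has a contact representation with no four bodies through a point, then the algorithm outputs that representation. The theorem also holds for coordinates in a real number field (Appendix~\ref{appendix:algebraic}). \\

\noindent
{\bf General Convex Prototypes:}

\begin{restatable}{theorem}{TheoremFptas}\label{theorem:fptas}
For every instance and every $\varepsilon\in(0,1)$, an $\varepsilon$-approximate representation can be computed in time polynomial in $1/\varepsilon$ and the input size.
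\end{restatable}

\begin{restatable}{theorem}{TheoremUnique}\label{theorem:unique}
Every instance, with arbitrary convex prototypes, has exactly one packing. If the prototypes are smooth, then this packing is a contact representation.
\end{restatable}

\noindent
{\bf Triangles and Equiangular Polygons:}
Three mutually touching homothets of a triangle $K$ with no common point enclose a homothet of $-K$. So fixing the three outer triangles of a representation amounts to taking $\Delta=-K$.

\begin{restatable}{theorem}{TheoremTriangles}\label{theorem:triangles}
Let all prototypes be the same triangle $K$, and let $\Delta=-K$. Then $G$ has at most one contact representation, and it has one if $G$ is 4-connected. In polynomial time one can compute the representation or decide that there is none.
\end{restatable}

In the setting of \cite{FSSpentagon,FSSequi}, the outer face of $G$ is a chordless $m$-cycle, the inner faces are triangles, and the prototypes are equiangular $m$-gons. An \emph{$m$-gon representation} is a contact representation whose container is an equiangular $m$-gon, with one side for each outer vertex. The outward normals of these sides are prescribed, but their lengths are free. For regular pentagons such a representation always exists \cite{FSSpentagon}.

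\begin{restatable}{theorem}{TheoremEqui}\label{theorem:equiangular}
For $m\ge5$, an $m$-gon representation is unique up to translation and scaling. If it exists and the input coordinates lie in $\mathbb{Q}(\cos\frac{\pi}{2m})$, then it can be computed exactly in time polynomial in $m$ and the input size.
\end{restatable}

\section{Exact Algorithm for Polygonal Instances}
\label{section:exact}

Fix a polygonal instance. Its coordinates may be arbitrary reals, except in the analysis of the running time. Choose a set $D=\{\pm d_1,\dots,\pm d_k\}$ that contains the three vectors $\nu_o$ and a normal of every side of every prototype. Here $d_1,\dots,d_k$ are pairwise nonparallel, lie in an open half-plane, and are numbered counterclockwise. We can take $k$ to be at most the total number of sides in the input.

A \emph{price function} is a map $q:D\to\R$ with $q(-d)=-q(d)$. It defines the $k$ lines $\ell_j=\{y:\ip{y}{d_j}=q(d_j)\}$. For a point $y$ on none of them, consider the signs of $\ip{y}{d}-q(d)$ as $d$ goes once around $D$. Opposite vectors have opposite signs, so the number of sign changes is $4\omega_q(y)+2$ for an integer $\omega_q(y)\ge0$. The \emph{area} of $q$ is
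\[
A(q):=\int_{\R^2}\omega_q(y)\,dy .
\]
Lemma~\ref{lemma:squares} gives an explicit formula for $A(q)$ as a sum of squares.

The variables $x$ of our program are a point $z_v$ and a number $r_v$ for each $v\in V$, and a price function $q_f$ for each $f\in F$. In the language of rent division, the agent $(v,d)$ values an incident face $f$ at $q_f(d)$ and has utility $\ip{z_v}{d}+r_vh_{K_v}(d)$. Constraint \eqref{eq:inner} says that no face offers this agent more. The tight constraints correspond to first choices.

\begin{algorithm}[ht]
\caption{Algorithm for polygonal instances}
\label{algorithm:pack}
{\bf Input:} A polygonal instance $\langle G,\Delta,\{K_v\}_v\rangle$\\
{\bf Output:} Its packing
\begin{algorithmic}[1]
\STATE Construct $D$ and the quadratic form $A$ given by \eqref{eq:area}
\STATE Compute an optimal solution $x=(z,r,q)$ of the convex quadratic program
\begin{align}
\min\quad & \Phi(x):=\sum_{v\in V}a_vr_v^2+\sum_{f\in F}A(q_f) \notag\\
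\text{subject to}\quad & q_f(d)\le\ip{z_v}{d}+r_vh_{K_v}(d) && \text{for } f\in F,\ v\in f\cap V,\ d\in D \label{eq:inner}\\
& q_f(\nu_o)\le c_o && \text{for } f\in F,\ o\in f\cap O \label{eq:outer}
\end{align}
\STATE Return $P_v:=z_v+r_vK_v$ for all $v\in V$
\end{algorithmic}
\end{algorithm}

The program has no constraint that keeps the bodies apart or inside $\Delta$. We will show that its optimal value is $\area(\Delta)$, and that this forces both properties. We begin with two lemmas about a single price function.

\begin{lemma}\label{lemma:squares}
For $2\le j\le k-1$, write $d_j=\alpha_jd_1+\beta_jd_{j+1}$ with $\alpha_j,\beta_j>0$. Then
\begin{equation}\label{eq:area}
A(q)=\sum_{j=2}^{k-1}\frac{\bigl(\alpha_jq(d_1)+\beta_jq(d_{j+1})-q(d_j)\bigr)^2}{2\alpha_j\beta_j\det(d_1,d_{j+1})}.
\end{equation}
Moreover, $A(q)=0$ if and only if $q=\ip{t}{\cdot}$ for some $t\in\R^2$.
\end{lemma}
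\begin{proof}
Let $\sigma_j$ be the sign of $\ip{y}{d_j}-q(d_j)$. There are exactly two sign changes around $\{\pm d_1,\pm d_2\}$. Insert the other pairs in order. The vector $d_{j+1}$ goes between $d_j$ and $-d_1$. So the pair $\pm d_{j+1}$ adds four changes if $\sigma_1=\sigma_{j+1}\ne\sigma_j$, and none otherwise. Hence $\omega_q(y)$ counts the indices $j$ that satisfy this condition.

In the coordinates $\xi=\ip{y}{d_1}-q(d_1)$ and $\zeta=\ip{y}{d_{j+1}}-q(d_{j+1})$ we have $\ip{y}{d_j}-q(d_j)=\alpha_j\xi+\beta_j\zeta+\gamma_j$, where $\gamma_j$ is the expression squared in \eqref{eq:area}. The condition describes the triangle bounded by $\ell_1,\ell_j,\ell_{j+1}$. Its area in these coordinates is $\gamma_j^2/(2\alpha_j\beta_j)$, and the Jacobian is $\det(d_1,d_{j+1})$. This proves \eqref{eq:area}. All the triangles are degenerate if and only if all the lines pass through $\ell_1\cap\ell_2$.
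\end{proof}

\begin{lemma}[Pricing a Gap]\label{lemma:gap}
Let $P_1,P_2,P_3$ be compact convex sets that intersect pairwise. Suppose that they have a common point, or that every two are weakly separated by a line. Then there is a price function $q$ with $q\le h_{P_i}$ on $D$ for $i=1,2,3$, and with $A(q)\le\area(\Gamma(P_1,P_2,P_3))$.
\end{lemma}
\begin{proof}
If there is a common point $p$, take $q=\ip{p}{\cdot}$. Otherwise the points $p_{ij}\in P_i\cap P_j$ are not collinear, since the middle one would be a common point. Let $T$ be the triangle they span. Throughout, $\{i,j,l\}=\{1,2,3\}$. Let $\lambda_i$ be the barycentric coordinate that equals one at $p_{jl}$, and let $e_i$ be its gradient, so that $e_1+e_2+e_3=0$.

Choose nonconstant affine functions $g_{ij}=-g_{ji}$ with $g_{ij}\le0$ on $P_i$. Since $g_{ij}(p_{ij})=0$,
\begin{equation}\label{eq:sep}
g_{ij}=\kappa_{ij}\lambda_i-\kappa_{ji}\lambda_j,\qquad\text{where }\kappa_{ij}:=g_{ij}(p_{jl})\ge0 .
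\end{equation}
So the gradient $m_{ij}$ of $g_{ij}$ lies in $\cone(e_i,-e_j)$. The vectors $e_1,-e_3,e_2,-e_1,e_3,-e_2$ occur in this cyclic order. Therefore $I_i:=\cone(m_{ij},m_{il})$ contains $e_i$, and the six cones $I_1,-I_3,I_2,-I_1,I_3,-I_2$ go once around the origin, each starting on the ray where the previous one ends. (A cone may be a single ray.) Define
\[
q(d):=h_{P_i}(d)\quad\text{and}\quad q(-d):=-h_{P_i}(d)\qquad\text{for }d\in I_i .
\]
The definitions agree on the shared rays, because $h_{P_i}(m_{ij})=\ip{p_{ij}}{m_{ij}}=-h_{P_j}(m_{ji})$.

\emph{The inequalities.} Let $d=sm_{ij}+s'm_{il}\in I_i$ with $s,s'\ge0$. The function $sg_{ij}+s'g_{il}$ has gradient $d$. It is nonpositive on $P_i$ and nonnegative at $p_{jl}$. Hence $q(d)=h_{P_i}(d)\le\ip{p_{jl}}{d}$, which is at most $h_{P_j}(d)$ and at most $h_{P_l}(d)$. Also $q(-d)=-h_{P_i}(d)\le h_P(-d)$ for each of the three sets $P$, because $P$ meets $P_i$.

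\emph{The area.} Let $y$ lie on no line of $q$ and on no zero line of a function $g_{ij}$ or $\lambda_i$. Put $\varphi(d):=\ip{y}{d}-q(d)$. Adding the directions $m_{ij}$ to $D$ cannot decrease the number of sign changes of $\varphi$. So $4\omega_q(y)+2\le2(N_1+N_2+N_3)$, where $N_i$ is the number of changes within $I_i$.

On $I_i$ the function $\varphi$ is concave and positively homogeneous, so the directions where it is positive form an interval. Its values at the two ends are $g_{ij}(y)$ and $g_{il}(y)$. Say that $i$ \emph{beats} $j$ if $g_{ij}(y)<0$. If $i$ beats neither of the other indices, then $N_i=0$. If it beats exactly one, then $N_i=1$. If it beats both, then $N_i=2$ when $\varphi$ is positive at one of the directions in $I_i$, and $N_i=0$ otherwise. It follows that $\omega_q(y)\le1$, with equality only in the following two cases.

\emph{Case I: each index beats exactly one other.} Each $i$ is beaten by some $j$, so $g_{ij}(y)>0$ and $y\notin P_i$. The numbers $g_{12}(y),g_{23}(y),g_{31}(y)$ have the same sign. If some $\lambda_i(y)$ were negative, then the cyclic sequence $\lambda_1(y),\lambda_2(y),\lambda_3(y)$, which sums to one, would change sign in both directions. By \eqref{eq:sep}, two of the three numbers would then have opposite signs. Thus $y\in T$.

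\emph{Case II: some $i$ beats both $j$ and $l$, and $\varphi(d)>0$ for some $d\in I_i$.} Then $y$ lies in none of the three sets. After possibly exchanging $j$ and $l$, we have $d=sm_{ij}+s'e_i$ with $s,s'\ge0$. Then
\[
0<\varphi(d)\le\ip{y-p_{ij}}{d}=sg_{ij}(y)+s'\lambda_i(y),
\]
so $\lambda_i(y)>0$. Now $g_{ij}(y)<0$, $g_{il}(y)<0$ and \eqref{eq:sep} give $\lambda_j(y)>0$ and $\lambda_l(y)>0$. Again $y\in T$.

Hence $\omega_q$ is at most the indicator function of the gap almost everywhere.
\end{proof}

The next two lemmas use the \emph{medial digraph} of $G$. Its nodes are the edges of $G$. For every $f\in F$ and $v\in f$ it has an arc $(v,f)$, which joins the two edges of $f$ at $v$ and is directed counterclockwise around $v$. The arcs of a face $f$ form a directed triangle $T_f$, and the arcs of an inner vertex $v$ form a directed cycle $Q_v$. The arcs of an outer vertex form a directed path between its two outer edges, and the three paths form a directed cycle $Q_0$. This digraph is connected and plane, and its bounded faces are bounded by the cycles $T_f$ and $Q_v$. Every arc belongs to one face and one vertex of $G$, so as sums of arcs
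\begin{equation}\label{eq:chain}
Q_0=\sum_{f\in F}T_f-\sum_{v\in V}Q_v .
\end{equation}
If we place the nodes at arbitrary points and draw the arcs straight, then \eqref{eq:chain} holds for the winding numbers and for the signed areas of the resulting curves.

\begin{lemma}[Covering]\label{lemma:cover}
Let $x$ be feasible, and put $P_v:=z_v+r_vK_v$. Then all $r_v\ge0$, and almost everywhere
\begin{equation}\label{eq:cover}
\one_\Delta\ \le\ \sum_{v\in V}\one_{P_v}+\sum_{f\in F}\omega_{q_f}.
\end{equation}
Hence $\Phi(x)\ge\area(\Delta)$. If $\Phi(x)=\area(\Delta)$, then \eqref{eq:cover} is an equality almost everywhere, and the bodies $P_v$ form a packing.
\end{lemma}
\begin{proof}
Adding \eqref{eq:inner} for $d$ and $-d$ gives $r_v\ge0$. So the right side of \eqref{eq:inner} is $h_{P_v}(d)$. For now, represent each outer vertex $o$ by the half-plane $H_o$.

We first show that adjacent sets meet. If $u,v\in V$ lie on a face $f$, then $h_{P_u}(d)+h_{P_v}(-d)\ge q_f(d)+q_f(-d)=0$ for all $d\in D$. The set $P_u+(-P_v)$ is a point or a polygon with side normals in $D$, so it contains the origin. If $o\in O$ and $v\in V$ lie on $f$, then $-h_{P_v}(-\nu_o)\le q_f(\nu_o)\le c_o$, so $P_v$ meets $H_o$. Place each node $uv$ of the medial digraph at a common point of the two sets, using the corners of $\Delta$ for the outer edges.

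Let $y$ be an interior point of $\Delta$ that lies in no $P_v$. Each curve $Q_v$ lies in the convex set $P_v$, so it has winding number zero about $y$. The curve $Q_0$ consists of three paths, and the path of $o$ joins the ends of $S_o$ within $H_o$. So $Q_0$ has winding number $\pm1$. By \eqref{eq:chain}, some triangle $T_f$ contains $y$, and thus $y\in\Gamma_f$.

Next, let $y$ be any point of $\Gamma_f$ on no line of $q_f$. Number the vertices of $f$ as $1,2,3$, and let $p_{ij}$ be the corners of $T_f$. Since $y$ is outside the $i$th set, some $d^i\in D$ strictly separates it from that set; for an outer vertex $o$ we take $\nu_o$. By feasibility,
\[
q_f(d^i)<\ip{y}{d^i},\qquad\text{and}\qquad\ip{p_{ij}-y}{d^i}<0\quad\text{for }j\ne i .
\]
No two of the $d^i$ are opposite, because $d^i$ and $d^j$ are both negative on $p_{ij}-y$. If $d^3$ were a nonnegative combination of $d^1$ and $d^2$, then it would be negative on all three vectors $p_{ij}-y$, although $y$ lies in the triangle. The same holds for $d^1$ and $d^2$. So the three vectors lie in no closed half-plane, and they alternate with their negatives around the origin. This gives six sign changes, so $\omega_{q_f}(y)\ge1$. Altogether, almost everywhere,
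\[
\one_\Delta\le\sum_v\one_{P_v}+\sum_f\one_{\Gamma_f}\le\sum_v\one_{P_v}+\sum_f\omega_{q_f}.
\]

The right side has integral $\Phi(x)$. If $\Phi(x)=\area(\Delta)$, then both inequalities are equalities almost everywhere. Then the proper bodies lie in $\Delta$, and their interiors and the gaps, being open, are pairwise disjoint. By the remark after Lemma~\ref{lemma:points}, a body that is a point lies in three proper sets. These are not all half-planes, so the point lies in $\Delta$ as well. Thus all nodes lie in $\Delta$, and replacing $H_o$ by $S_o$ changes neither the contacts nor the gaps. So the bodies form a packing.
\end{proof}

The converse bound on the optimal value comes from the following lemma, which is proved in Section~\ref{subsection:perturb}.

\begin{restatable}[Perturbation Lemma]{lemma}{LemmaPerturb}\label{lemma:perturb}
If $x$ is feasible and $\Phi(x)>\area(\Delta)$, then there are feasible points arbitrarily close to $x$ with smaller potential.
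\end{restatable}

These lemmas together give the exact algorithm.

\TheoremExact*

\begin{proof}
\emph{Existence.} The program is feasible: let every $P_v$ contain $\Delta$, and put $q_f=\ip{y_f}{\cdot}$, where $y_f\in\Delta$ lies on the sides of the at most two outer vertices of $f$. By Lemma~\ref{lemma:squares}, $\Phi$ is the squared norm of a linear function of $x$. A linear image of a polyhedron is closed, so the minimum is attained. By Lemmas~\ref{lemma:cover} and~\ref{lemma:perturb}, the minimum is $\area(\Delta)$, and every optimal solution gives a packing.

\emph{Uniqueness.} Consider any packing. Lemma~\ref{lemma:gap} applies to the bodies of each face: if one of them is a point, then it is a common point, and otherwise every two are weakly separated. The resulting prices extend the packing to a feasible $x$ with
\[
\Phi(x)\le\sum_v\area(P_v)+\sum_f\area(\Gamma_f)\le\area(\Delta).
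\]
Let $x$ and $x'$ arise in this way from two packings. For $s\in[0,1]$ the point $x_s:=(1-s)x+sx'$ is feasible. Since $\Phi$ is a quadratic form,
\begin{equation}\label{eq:convex}
\area(\Delta)\le\Phi(x_s)=(1-s)\Phi(x)+s\Phi(x')-s(1-s)\Phi(x'-x).
\end{equation}
Hence $\Phi(x'-x)=0$, and $\Phi(x_s)=\area(\Delta)$ for all $s$. The first equality gives $r'_v=r_v$ and $q'_f=q_f+\ip{t_f}{\cdot}$ for some vectors $t_f$. Put $t_v:=z'_v-z_v$. The second equality and Lemma~\ref{lemma:cover} give
\[
\one_\Delta(y)=\sum_v\one_{P_v}(y-st_v)+\sum_f\omega_{q_f}(y-st_f)\qquad\text{for almost all }y .
\]
Multiply by $\|y\|^2$ and integrate. The left side does not depend on $s$. The right side is a quadratic polynomial in $s$ with leading coefficient
\[
\sum_v\area(P_v)\|t_v\|^2+\sum_fA(q_f)\|t_f\|^2 .
\]
This coefficient must vanish, so the two packings have the same proper bodies.

Suppose that a vertex is represented by different points $p$ and $p'$ in the two packings. By Lemma~\ref{lemma:points}, three proper bodies contain the segment $pp'$, and at most one of them is a side $S_o$. Replace that side by $H_o$. We obtain three convex sets with disjoint, nonempty interiors. Each contains a half-disc at the midpoint of $pp'$, on one of the two sides of the segment. This is impossible.

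\emph{Running time.} The program has $O(nk)$ variables and constraints. Its coefficients are rational, and by \eqref{eq:area} they can be computed in polynomial time. An exact rational optimum of a convex quadratic program with rational data can be found in polynomial time \cite{KTK}.
\end{proof}

\subsection{Proof of the Perturbation Lemma}
\label{subsection:perturb}

We first construct a configuration of three bodies by hand. It will serve as a test for the optimality conditions at a face. A convex body is \emph{smooth} if it has a unique supporting line at every boundary point.

\begin{claim}\label{claim:three}
Let $T$ be a triangle with sides $E_1,E_2,E_3$, and let $C_1,C_2,C_3$ be smooth convex bodies. There are homothets $R_i\subseteq T$ of $C_i$ that intersect pairwise and have disjoint interiors, such that $R_i$ meets $E_i$ for each $i$.
\end{claim}
\begin{proof}
We use the following statement three times.

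\begin{quote}
Let $E$ be a side of $T$, and let $X,Y\subseteq T$ be compact convex sets that meet each other and both meet $E$. Then every smooth convex body $C$ has a homothet $R\subseteq T$ that meets $E$, $X$ and $Y$, and whose interior misses $X\cup Y$.
\end{quote}

If $X\cap Y\cap E$ contains a point, let $R$ be that point. Otherwise pick $a\in X\cap E$, $b\in Y\cap E$ and $p\in X\cap Y$. These points span a triangle. Translate $C$ so that the origin is a point of $C$ farthest in the direction of the outward normal of $E$. For $y\in[a,b]$, the sets $y+sC$ grow with $s\ge0$. Since $C$ is smooth, they exhaust the open half-plane of $E$ that contains $p$. So
\[
s_X(y):=\min\{s\ge0:(y+sC)\cap X\ne\emptyset\}
\]
is finite. Its epigraph is closed and convex, so $s_X$ is continuous on the segment $[a,b]$. The same holds for the analogous function $s_Y$. As $s_X(a)=s_Y(b)=0$, there is a $y$ with $s_X(y)=s_Y(y)=:s$. We have $s>0$ because $X\cap Y\cap E$ is empty, and hence $y\ne a,b$.

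Put $R:=y+sC$. Every interior point of $R$ lies in $y+s'C$ for some $s'<s$, so the interior misses $X\cup Y$. It also misses the line of $E$, and therefore the boundary of the triangle $abp$. Near $y$ it enters this triangle. So $R$ lies in the triangle, and the statement is proved.

Now obtain $R_1$ from $(E,X,Y)=(E_1,E_2,E_3)$, then $R_2$ from $(E_2,R_1,E_3)$, and finally $R_3$ from $(E_3,R_1,R_2)$.
\end{proof}

Suppose now that $x$ is feasible and is a local minimum of $\Phi$. We must show that $\Phi(x)\le\area(\Delta)$. The constraints are linear, so Farkas' lemma provides multipliers $\mu_{vf}(d)\ge0$ that are positive only on tight constraints. For an outer vertex $o$ we put $\mu_{of}(d)=0$ unless $d=\nu_o$. Write $A(\cdot,\cdot)$ for the symmetric bilinear form of $A$, and let $w_{vf}:=\sum_d\mu_{vf}(d)\,d$. Stationarity in $z_v$, $r_v$ and $q_f$ reads
\begin{align}
\sum_{f\ni v}w_{vf}&=0 &&\text{for } v\in V, \label{eq:kz}\\
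\sum_{f\ni v}\sum_d\mu_{vf}(d)\,h_{K_v}(d)&=2a_vr_v &&\text{for } v\in V, \label{eq:kr}\\
\sum_{v\in f}\sum_d\mu_{vf}(d)\,q(d)&=-2A(q_f,q) &&\text{for $f\in F$ and all price functions $q$}. \label{eq:kq}
\end{align}
Linear functions $q$ lie in the kernel of $A$. So \eqref{eq:kq} implies
\begin{equation}\label{eq:kf}
\sum_{v\in f}w_{vf}=0\qquad\text{for }f\in F.
\end{equation}
Put $\mu_o:=\sum_{f\ni o}\mu_{of}(\nu_o)$. By \eqref{eq:kz} and \eqref{eq:kf} we have $\sum_o\mu_o\nu_o=0$. By \eqref{eq:triangle}, the three numbers $\mu_o$ therefore have a common value $\tau\ge0$.

Multiply \eqref{eq:kr} by $r_v$, take $q=q_f$ in \eqref{eq:kq}, and sum. Using \eqref{eq:kz} to insert the terms $\ip{z_v}{d}$, we get
\[
2\Phi(x)=\sum_{v\in V}\sum_{f\ni v}\sum_d\mu_{vf}(d)\bigl(h_{P_v}(d)-q_f(d)\bigr)-\sum_{o\in O}\sum_{f\ni o}\mu_{of}(\nu_o)\,q_f(\nu_o).
\]
By tightness, the first sum vanishes and the second equals $\tau\sum_oc_o$. Thus
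\begin{equation}\label{eq:value}
\Phi(x)=\tau\area(\Delta).
\end{equation}

We now use the multipliers to draw the medial digraph in a second way. By \eqref{eq:kz} and \eqref{eq:kf}, the vectors $Jw_{vf}$ sum to zero around every bounded face. So the nodes can be placed in such a way that each arc $(v,f)$ is a translate of $Jw_{vf}$. In this drawing the path of an outer vertex $o$ is straight and has total vector $\tau J\nu_o$. Hence $Q_0$ is a triangle congruent to $\tau\Delta$, and \eqref{eq:chain} gives
\begin{equation}\label{eq:dual}
\tau^2\area(\Delta)\le\sum_{v\in V}|\sa(Q_v)|+\sum_{f\in F}|\sa(T_f)|.
\end{equation}
For each arc, let $W_{vf}$ be the multiset $\{\mu_{vf}(d)\,d:d\in D\}$, and define the \emph{cap} $C_{vf}:=\Pi(W_{vf}\cup\{-w_{vf}\})$. The caps of outer vertices have area zero. The next two claims bound the terms of \eqref{eq:dual}, and the caps cancel between them.

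\begin{claim}\label{claim:vertex}
For every $v\in V$ we have $|\sa(Q_v)|\le a_vr_v^2-\sum_{f\ni v}\area(C_{vf})$.
\end{claim}
\begin{proof}
Listing the edge vectors of a closed curve in reverse order negates its signed area. So some order of the vectors $Jw_{vf}$, $f\ni v$, has signed area $|\sa(Q_v)|$. Replace each edge $Jw_{vf}$ by the path that remains when the edge $-Jw_{vf}$ is deleted from the counterclockwise boundary of $C_{vf}$. This adds $\area(C_{vf})$ to the signed area. The edges of the new curve are the vectors $Jw$ for $w\in W_v:=\bigcup_{f\ni v}W_{vf}$. With $L:=\Pi(W_v)$, Lemma~\ref{lemma:rearrange} gives
\[
|\sa(Q_v)|+\sum_{f\ni v}\area(C_{vf})\le\area(L).
\]
By \eqref{eq:mixed} and \eqref{eq:kr} we have $\mix(L,K_v)=a_vr_v$. Minkowski's inequality now gives $\area(L)\le a_vr_v^2$.
\end{proof}

\begin{claim}\label{claim:face}
For every $f\in F$ we have $|\sa(T_f)|\le A(q_f)+\sum_{v\in f}\area(C_{vf})$.
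\end{claim}
\begin{proof}
Number the vertices of $f$ as $1,2,3$, and drop the subscript $f$ from $\mu$, $w$ and $C$. We may assume that $\sa(T_f)\ne0$. Since $w_1+w_2+w_3=0$, there is a triangle $T=\{y:\ip{y}{w_i}\ge b_i\text{ for }i=1,2,3\}$ whose $i$th side has length $\|w_i\|$. It is congruent to $T_f$. As in \eqref{eq:triangle}, $b_1+b_2+b_3=-2\area(T)$.

Fix $\eta>0$. The bodies $C_i+\eta\B$ are smooth; let $\theta_i$ be their areas. Claim~\ref{claim:three} gives homothets $R_i\subseteq T$ of these bodies, with some ratios $\rho_i\ge0$. Their gap lies in $T$. If one $R_i$ is a point, then it is a common point, and otherwise every two are weakly separated. So Lemma~\ref{lemma:gap} gives a price function $q$ with $q\le h_{R_i}$ for all $i$ and
\[
A(q)\le\area(T)-\sum_i\rho_i^2\theta_i .
\]
Since $R_i$ lies in $T$ and meets the $i$th side, we have $h_{R_i}(-w_i)=-b_i$. By \eqref{eq:mixed} and the monotonicity of mixed area,
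\[
\sum_d\mu_i(d)\,q(d)\le\sum_d\mu_i(d)\,h_{R_i}(d)=2\mix(C_i,R_i)+b_i\le2\rho_i\theta_i+b_i .
\]
Finally, $A(q_f-q)\ge0$ and \eqref{eq:kq} yield
\begin{align*}
A(q_f)\ \ge\ 2A(q_f,q)-A(q)
&\ \ge\ 2\area(T)-2\sum_i\rho_i\theta_i-\area(T)+\sum_i\rho_i^2\theta_i\\
&\ \ge\ \area(T)-\sum_i\theta_i ,
\end{align*}
where the last step uses $\rho^2-2\rho\ge-1$. Letting $\eta\to0$ proves the claim.
\end{proof}

\LemmaPerturb*

\begin{proof}
Otherwise $x$ is a local minimum, and the discussion above applies. Inserting Claims~\ref{claim:vertex} and~\ref{claim:face} into \eqref{eq:dual} gives $\tau^2\area(\Delta)\le\Phi(x)$. By \eqref{eq:value}, this says $\tau^2\le\tau$. So $\tau\le1$ and $\Phi(x)\le\area(\Delta)$, a contradiction.
\end{proof}

\section{Approximation Algorithm for General Prototypes}
\label{section:fptas}

As in \cite{ABR}, we round the slopes and solve the rounded instance exactly. We also blunt the corners, so that no body can shrink to a point. The problem is invariant under invertible linear maps, so we may assume that $\Delta$ is a right isosceles triangle.

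\begin{lemma}[Rounding]\label{lemma:round}
In time polynomial in $1/\varepsilon$ and the input size, one can compute rational convex polygons $\overline K_v$ with $K_v\subseteq\overline K_v\subseteq(1+\varepsilon)K_v$, all of whose angles are at least $3\pi/4$.
\end{lemma}
\begin{proof}
Let $K:=M_v^{-1}K_v$ and $N:=\lceil30/\varepsilon\rceil$. For each of the $8N$ integer vectors $d$ with $\|d\|_\infty=N$, obtain a rational number $b_d\in[h_K(d),h_K(d)+1]$. Put $K':=\{y:\ip{y}{d}\le b_d\text{ for all these }d\}$. Then $K\subseteq K'$, and the four axis directions show that $K'\subseteq9\B$. Every unit vector $u$ is within distance $1/N$ of some $\hat d=d/\|d\|$. So for $y\in K'$,
\[
\ip{y}{u}\le\ip{y}{\hat d}+\frac9N\le h_K(\hat d)+\frac{10}N\le h_K(u)+\frac{15}N\le\Bigl(1+\frac\varepsilon2\Bigr)h_K(u).
\]
Here we used $\B\subseteq K\subseteq5\B$. Thus $K'\subseteq(1+\varepsilon/2)K$.

Let $Z$ be the octagon with vertices $(\pm1,\pm2)$ and $(\pm2,\pm1)$. Choose a rational $\eta>0$ of polynomial size with $\eta Z\subseteq(\varepsilon/2)M_v\B$, and put $\overline K_v:=M_vK'+\eta Z$. The two inclusions follow. The polygon $\overline K_v$ has all eight side normals of $Z$, so its exterior angles are at most $\pi/4$.
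\end{proof}

\TheoremFptas*

\begin{proof}
Run Algorithm~\ref{algorithm:pack} with the prototypes $\overline K_v$, and let $P_v=z_v+r_v\overline K_v$ be its output. All angles of these prototypes are at least $3\pi/4$. So an interior point of $\Delta$ lies in at most two proper inner bodies, a point on a side lies in at most one, and a corner lies in none. Hence the multiplicity is at most two. By Lemma~\ref{lemma:points}, all $r_v$ are positive. By Lemma~\ref{lemma:mult}, only adjacent bodies meet. The required inclusions and the running time follow from Lemma~\ref{lemma:round} and Theorem~\ref{theorem:exact}.
\end{proof}

\section{Existence and Uniqueness for General Prototypes}
\label{section:unique}

We obtain existence as a limit of polygonal packings, and uniqueness by using a dense set of slopes.

\TheoremUnique*

\begin{proof}
\emph{Existence.} Take polygonal instances whose prototypes converge to the $K_v$ in the Hausdorff metric. In the packing of each instance, choose a contact point for every edge. Along a subsequence, all translations, ratios and contact points converge. If compact convex sets converge, then their indicator functions converge almost everywhere. Apply this to the bodies and to the triangles that define the gaps. The inequality $\sum_v\one_{P_v}+\sum_f\one_{\Gamma_f}\le1$ then holds almost everywhere in the limit, so the limit is a packing.

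\emph{Uniqueness.} Let $D_1\subseteq D_2\subseteq\cdots$ be finite symmetric sets of directions that contain the $\nu_o$, such that the directions in their union $D$ are dense. For an odd function $q:D\to\R$, let $\omega_q$ and $A(q)$ be the limits of the corresponding quantities for $D_i$. Adding directions never removes a sign change. So these limits are nondecreasing, and $A(q)=\int\omega_q$ by monotone convergence.

The uniqueness proof for Theorem~\ref{theorem:exact} has four ingredients, and each one holds for this $D$ and arbitrary prototypes.
\begin{itemize}
\item Lemma~\ref{lemma:gap} holds, because its function $q$ does not depend on the set of directions, and the bound holds for every $D_i$.
\item Lemma~\ref{lemma:cover} holds. Its proof uses polygons only to separate a point strictly from $P_v$, or from $P_u+(-P_v)$, by a direction in $D$. A dense set of directions does this for every compact convex set.
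\item The identity in \eqref{eq:convex} holds for every $D_i$, and therefore in the limit.
\item If $A(q)=0$, then $q$ is linear on every $D_i$, and hence on $D$.
\end{itemize}
So there is only one packing.

If the prototypes are smooth, then the multiplicity is at most two. Lemmas~\ref{lemma:points} and~\ref{lemma:mult} show that the packing is a contact representation.
\end{proof}

\section{Triangles and Equiangular Polygons}
\label{section:special}

Both applications reduce to bounding the multiplicity.

\TheoremTriangles*

\begin{proof}
Fix a contact system and a point $p$, and translate the three corner cones of $K$ to $p$. Near $p$, every proper homothet of $K$ through $p$ contains one of these cones, and different bodies contain different cones. If $p$ lies on a side $S_o$, then $H_o$ contains two of the cones. If $p$ lies on two sides, then the two half-planes together contain all three. In every case, at most three proper bodies pass through $p$.

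By Lemma~\ref{lemma:mult}, the contact representations are therefore exactly the packings in which all bodies are proper. It remains to compute the unique packing and to check whether all $r_v>0$. If $G$ is 4-connected, this holds by Lemma~\ref{lemma:points}.
\end{proof}

The next proof passes from an $m$-gon to a triangular container in the same way as \cite{FSSpentagon}, with triangles in place of the segments used there.

\TheoremEqui*

\begin{proof}
Consider an $m$-gon representation with container $\Omega$, outer vertices $o_1,\dots,o_m$, and side lines $\ell_1,\dots,\ell_m$; indices are cyclic. Since $m\ge5$, we can choose three indices that cut the cycle into arcs of length less than $m/2$. Their lines bound a triangle $\Delta\supseteq\Omega$. After translating and scaling, $\Delta$ is a fixed triangle.

Let $i<j$ be consecutive chosen indices. For $i<l<j$, let $R_l$ be the triangle bounded by $\ell_i$, $\ell_l$ and $\ell_{l+1}$. It lies beyond $\ell_l$ and on the inner sides of the other two lines, so it is a proper homothet of a triangle determined by the prescribed normals. It meets $\Omega$ exactly in the $l$th side, and it has a side on $\ell_i$. These triangles tile the corner of $\Delta$ between $\ell_i$, $\ell_j$ and $\Omega$. Make $o_l$ an inner vertex with body $R_l$, and add the edges $o_io_{i+2},\dots,o_io_j$ in the outer face. Doing this for all three arcs gives a contact system of a polygonal instance, and this instance depends only on the input.

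A point outside $\Omega$ lies in at most three of the triangles $R_l$ and sides of $\Delta$. A point of $\partial\Omega$ lies in at most two of them. The original prototypes have obtuse angles. So at most one original inner body passes through a point of $\partial\Omega$, and at most three pass through an interior point. Hence the multiplicity is at most three. By Lemma~\ref{lemma:mult}, the contact system is the unique packing of the new instance.

The field $\mathbb{Q}(\cos\frac{\pi}{2m})$ has degree at most $m$ and contains $\cos\frac{2\pi}m$ and $\sin\frac{2\pi}m$. The new instance has coordinates in this field, so its packing can be computed as in Appendix~\ref{appendix:algebraic}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADG} A.~Alkan, G.~Demange, and D.~Gale. Fair allocation of indivisible goods and criteria of justice. \emph{Econometrica}, 59:1023--1039, 1991.

\bibitem{ABR} E.~R. Arunachaleswaran, S.~Barman, and N.~Rathi. Fully polynomial-time approximation schemes for fair rent division. arXiv:1807.04163, 2018.

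\bibitem{Beling} P.~A. Beling. Exact algorithms for linear programming over algebraic extensions. \emph{Algorithmica}, 31:459--478, 2001.

\bibitem{BBMP} K.~B\"or\"oczky, I.~B\'ar\'any, E.~Makai, Jr., and J.~Pach. Maximal volume enclosed by plates and proof of the chessboard conjecture. \emph{Discrete Math.}, 60:101--120, 1986.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Un principe variationnel pour les empilements de cercles. \emph{Invent. Math.}, 104:655--669, 1991.

\bibitem{DLQ} S.~Dong, Y.~T. Lee, and K.~Quanrud. Computing circle packing representations of planar graphs. In \emph{SODA}, 2020.

\bibitem{Felsner09} S.~Felsner. Triangle contact representations. In \emph{Midsummer Combinatorial Workshop}, Prague, 2009.

\bibitem{FSSequi} S.~Felsner, H.~Schrezenmaier, and R.~Steiner. Equiangular polygon contact representations. In \emph{WG}, 2018.

\bibitem{FSSpentagon} S.~Felsner, H.~Schrezenmaier, and R.~Steiner. Pentagon contact representations. \emph{Electron. J. Combin.}, 25(3):P3.39, 2018.

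\bibitem{GLP12} D.~Gon\c{c}alves, B.~L\'ev\^eque, and A.~Pinlou. Triangle contact representations and duality. \emph{Discrete Comput. Geom.}, 48:239--254, 2012.

\bibitem{GLP19} D.~Gon\c{c}alves, B.~L\'ev\^eque, and A.~Pinlou. Homothetic triangle representations of planar graphs. \emph{J. Graph Algorithms Appl.}, 23(4):745--753, 2019.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Koebe} P.~Koebe. Kontaktprobleme der konformen Abbildung. \emph{Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.}, 88:141--164, 1936.

\bibitem{KTK} M.~K. Kozlov, S.~P. Tarasov, and L.~G. Khachiyan. The polynomial solvability of convex quadratic programming. \emph{USSR Comput. Math. Math. Phys.}, 20(5):223--228, 1980.

\bibitem{LLR} R.~Langevin, G.~Levitt, and H.~Rosenberg. H\'erissons et multih\'erissons. In \emph{Singularities}, Banach Center Publ. 20, 1988.

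\bibitem{LehelToth} J.~Lehel and G.~T\'oth. On the hollow enclosed by convex sets. \emph{Geombinatorics}, 30, 2021.

\bibitem{Lovasz} L.~Lov\'asz. \emph{Graphs and Geometry}. American Mathematical Society, 2019.

\bibitem{MM} Y.~Martinez-Maure. Indice d'un h\'erisson: \'etude et applications. \emph{Publ. Mat.}, 44:237--255, 2000.

\bibitem{Mohar} B.~Mohar. A polynomial time circle packing algorithm. \emph{Discrete Math.}, 117:257--263, 1993.

\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.

\bibitem{SchrammThesis} O.~Schramm. Combinatorically prescribed packings and applications to conformal and quasiconformal maps. arXiv:0709.0710. Edited version of a Ph.D. thesis, Princeton University, 1990.

\bibitem{SchrammUnique} O.~Schramm. Existence and uniqueness of packings with specified combinatorics. \emph{Israel J. Math.}, 73:321--341, 1991.

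\bibitem{SchrammSquares} O.~Schramm. Square tilings with prescribed combinatorics. \emph{Israel J. Math.}, 84:97--118, 1993.

\bibitem{Schrezenmaier} H.~Schrezenmaier. Homothetic triangle contact representations. In \emph{WG}, 2017.

\bibitem{SchrezenmaierThesis} H.~Schrezenmaier. \emph{Convex Contact Representations of Planar Graphs}. Ph.D. thesis, TU Berlin, 2021.

\bibitem{ShapleyShubik} L.~S. Shapley and M.~Shubik. The assignment game I: The core. \emph{Internat. J. Game Theory}, 1:111--130, 1971.

\bibitem{Tutte} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.}, 13:743--767, 1963.

\end{thebibliography}

\appendix

\section{Contact Systems of Small Multiplicity}
\label{appendix:mult}

\LemmaMult*

\begin{proof}
Write $\widetilde P_v:=P_v$ for $v\in V$ and $\widetilde P_o:=H_o$ for $o\in O$. These convex sets have nonempty interiors, and two of the interiors are disjoint unless both vertices are outer. If $\widetilde P_v$ contains a segment, then at each relative interior point of the segment it contains a half-disc on at least one side. \\

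\noindent
\emph{Only adjacent bodies meet.} Attach a thin triangle to the outside of each side of $\Delta$, and use it as the body of that outer vertex. Choose a point in every nonempty intersection of two bodies. Join it by a segment to a fixed interior point of every body that contains it. This gives a plane bipartite graph in which the chosen points have degree two or three. Replacing each of them by an edge or a triangle preserves planarity. So the intersection graph of the bodies is planar. It contains the maximal planar graph $G$, and hence equals $G$. \\

\noindent
\emph{Gaps miss the bodies.} Let $\Gamma_f\ne\emptyset$, and let $T\subseteq\Delta$ be the triangle that defines it. For an inner vertex $v\notin f$, the interior of $P_v$ misses $\partial T$. So either $P_v\subseteq T$, in which case we call $v$ \emph{enclosed}, or the interior of $P_v$ misses $T$.

Suppose that some vertex is enclosed. Deleting the vertices of a face leaves a 3-connected plane graph connected \cite{Tutte}, and here an outer vertex remains. So there is an edge $vv'$ with $v,v'\notin f$ such that $v$ is enclosed and the interior of $\widetilde P_{v'}$ misses $T$. A point $p\in P_v\cap P_{v'}$ then lies on $\partial T$. It is not a corner of $T$, since it would lie in four bodies. So $p$ is in the relative interior of a side of $T$, and this side lies in $P_u$ for some $u\in f$.

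The set $\widetilde P_u$ contains a half-disc at $p$. This is not the half-disc inside $T$, which meets the interior of $P_v$. Hence $T\cup\widetilde P_u$ is a neighborhood of $p$, and the interiors of $\widetilde P_{v'}$ and $\widetilde P_u$ meet. So $u$ and $v'$ are both outer, and $p$ is a corner of $\Delta$. But $p$ is in the relative interior of a segment in $S_u$, a contradiction. Thus no vertex is enclosed, and the open set $\Gamma_f$ misses every body. \\

\noindent
\emph{Gaps miss each other.} The boundary of $\Gamma_f$ lies in the bodies of $f$. So $\Gamma_f$ is a union of components of the open set $\Delta\setminus\bigcup_{v\in V\cup O}P_v$. Suppose that a component $U$ lies in $\Gamma_f$ and in $\Gamma_g$, where $f=\{u,v,w\}$ and $w\notin g$. Then $\partial U$ is covered by the bodies of $f$, and also by the bodies of $g$.

Pick $p\in P_u\cap P_v$. For $y\in U$, the ray from $y$ directed away from $p$ misses $P_u\cup P_v$, by convexity. So it leaves $U$ at a point of $P_w$. Varying the direction of the ray, we find a vertex $w'\in g$ such that $P_w\cap P_{w'}$ contains infinitely many points of $\partial U$. This intersection is then a segment, and $w$ and $w'$ are not both outer. At each relative interior point of the segment, $\widetilde P_w$ and $\widetilde P_{w'}$ contain opposite half-discs. Such a point is not on $\partial U$, a contradiction.
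\end{proof}

\section{Algebraic Coordinates}
\label{appendix:algebraic}

Let $\mathbb F=\mathbb{Q}(\alpha)\subset\R$ be given by the minimal polynomial of $\alpha$ and an isolating interval. Arithmetic, comparisons and linear programming over $\mathbb F$ take time polynomial in the encoding length and the degree \cite{Beling}. For a matrix over $\mathbb F$ one can compute a polynomially bounded $L\ge1$ such that every nonzero minor has absolute value between $2^{-L}$ and $2^L$. Indeed, after clearing denominators the minor is an algebraic integer, its conjugates are at most exponentially large, and their product is a nonzero integer. The following lemma is a routine rounding argument.

\begin{lemma}
For coordinates in $\mathbb F$, the program in Algorithm~\ref{algorithm:pack} can be solved exactly in polynomial time.
\end{lemma}
\begin{proof}
Write every free variable as a difference of two nonnegative ones. The optimality conditions then ask for $\xi,\zeta\in\R^N_{\ge0}$ with $\zeta=M\xi+b$ and $\ip{\xi}{\zeta}=0$. Here $M$ and $b$ have entries in $\mathbb F$, and $\ip{y}{My}\ge0$ for all $y$. Take $L$ for the matrix $[M\ I\ b]$. The program has an optimum, so this system has a solution, and hence a basic solution $(\xi^*,\zeta^*)$. By Cramer's rule, $\|\xi^*\|\le R:=N4^L$.

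Let $\eta:=4^{-L}/(17RN)$. Compute rational $M'$ and $b'$ with $\|M'-M-2\eta I\|\le\eta$ and $\|b'-b\|\le\eta$. Then $\ip{y}{M'y}\ge\eta\|y\|^2$ for all $y$. So the system for $(M',b')$ has a solution $(\xi',\zeta')$. We find it by minimizing $\ip{\xi}{M'\xi+b'}$ subject to $\xi\ge0$ and $M'\xi+b'\ge0$, which is a rational convex quadratic program \cite{KTK}. Complementarity gives
\[
0\ge\ip{\xi'-\xi^*}{\zeta'-\zeta^*}\ge\eta\|\xi'-\xi^*\|^2-(3\eta R+\eta)\|\xi'-\xi^*\| .
\]
Hence $\|\xi'\|\le5R$, and $\|\zeta'-M\xi'-b\|_1\le16\eta RN<4^{-L}$.

Finally, minimize $\|\zeta-M\xi-b\|_1$ over the nonnegative vectors $(\xi,\zeta)$ that vanish wherever $(\xi',\zeta')$ does. This is a linear program over $\mathbb F$, and its value is less than $4^{-L}$. Every nonzero coordinate of a basic solution is at least $4^{-L}$, so the value is zero. An optimal solution therefore satisfies the original optimality conditions.
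\end{proof}

\end{document}
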